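\documentclass[12pt]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\edim}{\mathop{\mbox{\rm e-dim}}}
\newcommand{\diam}{\mathop{\rm diam}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{Finite dimensional subsets of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a product of $m\geq 2$ hereditarily infinite dimensional
compacta contains an $(m-1)$-dimensional subset, and we construct such a
product with no subset of larger finite dimension. This answers the
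questions of M. Levin on arbitrary subsets of these products.
\bigskip
\\
{\bf Math. Subj. Class.:} 55M10 (54F45, 55N30)
\end{abstract}

\section{Introduction}

All spaces below are separable metrizable and all maps are continuous.
A compactum is a compact metrizable space, $\dim$ is the covering dimension,
and $\dim_G$ is the cohomological dimension with coefficients in an abelian
group $G$.

An infinite dimensional compactum is hereditarily infinite dimensional if it
has no closed subsets of positive finite dimension. Such compacta were
discovered by Henderson \cite{henderson}, and Walsh \cite{walsh} found one
with no subsets of positive finite dimension at all. Levin
\cite{levin-product} proved that a product of $m\geq 3$ hereditarily infinite
dimensional compacta contains a closed subset of dimension $m-2$. Using the
Dydak-Walsh compactum \cite{dydak-walsh}, he also gave an example in which
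the finite dimensional subsets have $\dim\leq m+1$, and the closed ones have
$\dim\leq m$. He asked whether there is always a subset of dimension $m-1$,
$m$ or $m+1$, and whether there is always a closed subset of dimension $m-1$
or $m$ \cite[Problem 1.2]{levin-product}. Our main result gives the exact
answer for arbitrary subsets.

\begin{theorem}
\label{main}
Let $m\geq 2$.

{\rm (i)} Every product of $m$ compacta of positive dimension contains a
$G_\delta$-set $S$ such that $\dim S=\dim_G S=m-1$ for all abelian groups
$G\neq 0$.

{\rm (ii)} There are $m$ hereditarily infinite dimensional compacta whose
product contains no subset of finite dimension $\geq m$.
\end{theorem}

In particular, there are two hereditarily infinite dimensional compacta whose
product has no $2$-dimensional subset, closed or not. Part (ii) is a special
case of

\begin{theorem}
\label{example}
To every prime $p$ one can assign a hereditarily infinite dimensional
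compactum $X_p$ so that the following holds. If $p_1,\dots,p_m$, $m\geq 1$,
are distinct primes and $P$ is a non-empty finite dimensional compactum, then
every finite dimensional subset $S$ of
$X_{p_1}\times\dots\times X_{p_m}\times P$ has $\dim S\leq m-1+\dim P$.
\end{theorem}

Let us explain where the difficulty lies, taking $P$ to be a point. By
combining known techniques one can bound by $m-1$ the cohomological dimension
of $S$ over each of the rings $\z[1/p_i]$. For compact $S$ this would be
enough, by the Bockstein theorem. For non-compact spaces that theorem fails:
Dranishnikov, Repov\v{s} and Shchepin constructed a $2$-dimensional space with
$\dim_{\z_{(p)}}=1$ for all primes $p$, see \cite[Section 4]{cdmv}. We exclude
this behavior by means of a $\z_p$-acyclic resolution of the Hilbert cube,
built from compact abelian groups, that has a section over $X_p$.

Two other ingredients are borrowed. Letting one coordinate enumerate the
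partitions in other coordinates is the classical way to produce hereditarily
infinite dimensional compacta \cite{walsh}, \cite{rubin},
\cite{levin-inessential}; we use it with an additional parameter. The tower of
coverings in Proposition \ref{transfer} follows Levin \cite{levin-cantor}. The
set $S$ in Theorem \ref{main}(i) is an analog of the N\"obeling space.

Theorem \ref{main} answers four of the five questions above. We have not been
able to settle the fifth.

\begin{problem}
{\rm \cite{levin-product}}
Must a product of $m\geq 2$ hereditarily infinite dimensional compacta contain
a closed subset of dimension $m-1$?
\end{problem}

\section{Proof of Theorem \ref{example}}

We begin with notation and known results. Cohomology means sheaf (Cech)
cohomology \cite{bredon}. For a sheaf ${\cal F}$ on $S$ and an open set
$U\subset S$, the sheaf ${\cal F}_U$ is ${\cal F}|U$ extended by zero. Thus
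$H^k(S;G_U)=H^k(S,S\setminus U;G)$. We write $\z_p=\z/p\z$ and
$\z_{p^\infty}=\z[1/p]/\z$, and $\z_{(p)}$ is the ring of fractions with
denominators prime to $p$. The Cantor set is denoted by $C$. For a CW-complex
$K$, the notation $\edim X\leq K$ means that maps from closed subsets of $X$ to
$K$ extend over $X$. The Moore space $M(\z[1/p],1)$ is the infinite telescope of
self-maps of $S^1$ of degree $p$.

\begin{theorem}
\label{classical}
{\rm (see \cite{engelking}, \cite{bredon})}

{\rm (i)} If $\dim S=k<\infty$, then the cohomology of every sheaf on $S$
vanishes in degrees $>k$, and $H^k(S;\z_U)\neq 0$ for some open $U\subset S$.

{\rm (ii)} A closed surjection whose fibers have at most $k+1$ points raises
dimension by at most $k$. Every $k$-dimensional compactum is the image of a
$0$-dimensional compactum under such a map.
\end{theorem}

\begin{theorem}
\label{splitting}
{\rm \cite{dranishnikov-splitting}, \cite{olszewski},
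\cite{dranishnikov-extension}}
Let $R$ be a compactum and $p$ a prime. There are compacta $B_j\subset R$,
$j\in\N$, with $\dim_{\z_p}B_j\leq 1$ such that every compactum
$X\subset R\setminus\bigcup B_j$ has $\edim X\leq M(\z[1/p],1)$.
\end{theorem}

Indeed, the join $M(\z[1/p],1)*M(\z_p,1)$ is contractible. So
$R=A\cup B$ with $\edim A\leq M(\z[1/p],1)$ and $\edim B\leq M(\z_p,1)$, by
\cite{dranishnikov-splitting}. By \cite{olszewski} we may take $A$ to be
$G_\delta$ and $B=R\setminus A$, and compact subsets of $B$ have
$\dim_{\z_p}\leq 1$ by \cite{dranishnikov-extension}.

Let $f:K\lo X$ be a map of compacta with $0$-dimensional fibers and let
$\pi:S\lo X$ be any map. Put $S_K=\{(s,y)\in S\times K:\pi(s)=f(y)\}$. The
projection $S_K\lo S$ is closed and has compact $0$-dimensional fibers. By
proper base change and the Leray spectral sequence,
$H^k(S;(\pi^*f_*G)_U)=H^k(S_K;G_{U'})$, where $U'$ is the preimage of $U$.
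Consequently, for every abelian group $G$ and every open $U\subset S$,
\begin{equation}
\label{vanishing}
H^k(S;(\pi^*f_*G)_U)=0\quad\mbox{if } k>\dim S_K.
\end{equation}

\begin{proposition}
\label{transfer}
Let $X$ be a compactum with $\edim X\leq M(\z[1/q],1)$, where $q$ is prime.
Then there are a compactum $K$ with $\dim K\leq 1$ and a surjection
$f:K\lo X$ with $0$-dimensional fibers such that the constant sheaf $\z[1/q]$
is a direct summand of $f_*\z[1/q]$.
\end{proposition}
{\bf Proof.} Let $A\subset X$ be closed and let $\phi:A\lo S^1$. An extension of
$\phi$ to the telescope takes values in a finite subtelescope. Hence some power
$\phi^{q^k}$ extends to a map $\Phi:X\lo S^1$. Consider the $q^k$-sheeted
covering $X'=\{(x,w)\in X\times S^1:w^{q^k}=\Phi(x)\}$. Over $A$ the ratio
$w/\phi(x)$ is locally constant, so the pull-back of $\phi$ extends over $X'$.
Also $\edim X'\leq M(\z[1/q],1)$, because $X'$ is a finite union of compacta
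that embed in $X$. So the procedure can be repeated.

A compactum has countably many extension problems for maps to $S^1$ such that
every other one is, up to homotopy, a restriction of one of them. Enumerating
these problems diagonally, we get a tower $X=K_0\leftarrow K_1\leftarrow\dots$
of coverings of $q$-power degrees in which each extension problem on each $K_i$
is eventually solved. Its limit $K$ has $\edim K\leq S^1$, that is,
$\dim K\leq 1$. Averaging over the fibers of the projections $f_i:K_i\lo X$
gives compatible retractions of the sheaves $f_{i*}\z[1/q]$ onto $\z[1/q]$.
The direct limit of these sheaves is $f_*\z[1/q]$. $\black$
\\

Fix a prime $p$, the Hilbert cube $Q=[-1,1]^\N$ and a surjection $g:C\lo Q$.
Write $C_x=g^{-1}(x)$ and $C^{(2)}=\{(c,c'):g(c)=g(c')\}$, and let
$g^{(2)}:C^{(2)}\lo Q$ be the projection. Define sheaves on $Q$ by
$$\cI=g_*\z,\qquad \cL=\cI/\z,\qquad \cJ=g^{(2)}_*\z[1/p].$$
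Their stalks at $x$ are $H^0(C_x;\z)$, $H^0(C_x;\z)/\z$ and
$H^0(C_x\times C_x;\z[1/p])$, and all of them are torsion free. We have
monomorphisms
$$d:\cL\lo\cJ,\quad df(c,c')=f(c)-f(c'),\qquad\mbox{and}\qquad
\iota:\cL\lo\cL\otimes\z_{(p)}.$$
The same letters will denote the restrictions to subsets of $Q$.

Let $X\subset Q$ be closed, and let ${\cal R}$ and ${\cal T}={\cal R}/\z$ be the
sheaves of continuous functions on $X$ with values in $\R$ and $\R/\z$. We say
that $X$ is {\em split} at $p$ if there are morphisms of sheaves on $X$
$$\mu:\cI\lo{\cal R},\qquad \phi:\cJ\lo{\cal T},\qquad
\psi:\cL\otimes\z_{(p)}\lo{\cal T}$$
such that $\mu(1)=1$ and the morphism $\bar\mu:\cL\lo{\cal T}$ induced by $\mu$
is
\begin{equation}
\label{split}
\bar\mu=\phi\, d+\psi\,\iota.
\end{equation}

\begin{proposition}
\label{resolution}
There are a compactum $R$ and a surjection $r:R\lo Q$ with $\z_p$-acyclic
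fibers such that $r(X)$ is split at $p$ whenever $X\subset R$ is closed and $r$
is one-to-one on $X$.
\end{proposition}
{\bf Proof.} Let $R$ consist of all quadruples $(x,\mu,\phi,\psi)$ such that
$x\in Q$ and
\begin{itemize}
\item $\mu$ is a probability measure on $C$ concentrated on $C_x$;
\item $\phi$ is a character of $H^0(C^{(2)};\z[1/p])$ that annihilates the
functions vanishing on $C_x\times C_x$;
\item $\psi$ is a character of $H^0(C;\z_{(p)})$ that annihilates the functions
constant on $C_x$;
\item $\int f\,d\mu=\phi(df)+\psi(f)$ in $\R/\z$ for all $f\in H^0(C;\z)$.
\end{itemize}
The two groups are countable, so their character groups are compacta. If a
locally constant function has a single value over $x$, then it has the same
single value over all points near $x$. Therefore the four conditions are
closed, and $R$ is a compactum. Let $r$ be the projection to $Q$.

If $r$ is one-to-one on a closed set $X$, then $\mu,\phi,\psi$ depend
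continuously on $x\in r(X)$. Send a locally constant function $f$ to the
continuous function $x\mapsto\int f\,d\mu_x$, $x\mapsto\phi_x(f)$ or
$x\mapsto\psi_x(f)$, respectively. By the remark just made, this defines
morphisms of sheaves, and they satisfy (\ref{split}).

It remains to study the fibers. Fix $x$ and $\mu$. The admissible pairs
$(\phi,\psi)$ are the characters of $\cJ_x\oplus(\cL_x\otimes\z_{(p)})$ with a
prescribed restriction to the subgroup
$\Delta=\{(df,\iota f):f\in\cL_x\}\cong\cL_x$. Since characters extend from
subgroups, these pairs form a coset of the dual group of
$$G=\big(\cJ_x\oplus(\cL_x\otimes\z_{(p)})\big)/\Delta.$$
There is an exact sequence
$$0\lo\cJ_x\lo G\lo\cL_x\otimes(\z_{(p)}/\z)\lo 0.$$
Multiplication by $p$ is bijective on the outer groups, hence on $G$.

We claim that $G$ is torsion free. Suppose that $q(a,b)=(df,\iota f)$ for a
prime $q\neq p$. Represent $f$ by an integer-valued function on $C_x$ that
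vanishes at a point $c_0$. Then $f(c)=q\,a(c,c_0)\in\z\cap q\z[1/p]=q\z$ for all
$c$. So $f=qf'$ and $(a,b)=(df',\iota f')\in\Delta$, as claimed.

Thus the dual of $G$ is an inverse limit of tori, and its cohomology with
coefficients in $\z_p$ is the exterior algebra on $G\otimes\z_p=0$. So
$r^{-1}(x)$ maps with $\z_p$-acyclic fibers onto the convex compactum of
probability measures on $C_x$. By the Vietoris-Begle theorem, $r^{-1}(x)$ is
$\z_p$-acyclic. $\black$

\begin{proposition}
\label{construction}
For every prime $p$ there is a compactum $X_p\subset Q$ of positive dimension
such that

{\rm (a)} $\edim X_p\leq M(\z[1/p],1)$;

{\rm (b)} $X_p$ is split at $p$;

{\rm (c)} every finite dimensional subset of $X_p\times C$ has $\dim\leq 0$.
\end{proposition}
{\bf Proof.} Take $r:R\lo Q$ from Proposition \ref{resolution}, and let
$\theta_k:R\lo[-1,1]$, $k\geq 1$, be its coordinates. Put
$F_k=\theta_k^{-1}(\{-1,1\})$, and let $u_k\in H^1(R,F_k;\z_p)$ be the pull-back
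of a generator of $H^1([-1,1],\{-1,1\};\z_p)$. For a finite set of indices
$\sigma$ put $F_\sigma=\bigcup_{k\in\sigma}F_k$. The product
$u_\sigma\in H^{|\sigma|}(R,F_\sigma;\z_p)$ of the classes $u_k$, $k\in\sigma$,
is non-zero by the Vietoris-Begle theorem.

Say that a closed set $L\subset R$ {\em supports} $\sigma$ if $u_\sigma$
vanishes on $(N,N\cap F_\sigma)$ for every closed $N$ disjoint from $L$. For
example, a partition between $\theta_k^{-1}(-1)$ and $\theta_k^{-1}(1)$ supports
$\{k\}$.

Suppose that $L_1,L_2,\dots$ support pairwise disjoint sets
$\sigma_1,\sigma_2,\dots$ not containing $1$. Then $X=\bigcap L_j$ has
$\dim X>0$. For otherwise $u_1$ vanishes on $X$, and hence on a closed
neighborhood $N_0$ of $X$. By compactness $R=N_0\cup N_1\cup\dots\cup N_s$ with
$N_j$ closed and disjoint from $L_j$ for $j\geq 1$. Then $u_1$ comes from
$(R,F_1\cup N_0)$ and $u_{\sigma_j}$ comes from $(R,F_{\sigma_j}\cup N_j)$. So
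$u_1u_{\sigma_1}\cdots u_{\sigma_s}=0$, a contradiction.

Divide the indices $k\geq 2$ into infinitely many infinite blocks. We define
$X$ as the intersection of the following closed sets, with a different block
used for each task. Then $\dim X>0$, and we put $X_p=r(X)$.

{\em Property} (b). Let $e_k:R\lo[-1/2,1/2]$, with $k$ in one block, be
functions that separate the points of $R$. Use the partitions
$\{\theta_k=e_k\}$. Then $r$ is one-to-one on $X$, so (b) holds. From now on we
identify $X$ with $X_p$.

{\em Property} (a). Take the compacta $B_j$ of Theorem \ref{splitting}, and
divide another block into pairs $\sigma_j$. The class $u_{\sigma_j}$ has degree
$2$, so it vanishes on a closed neighborhood $N_j$ of $B_j$. The closure of
$R\setminus N_j$ supports $\sigma_j$ and misses $B_j$. Use these sets.

{\em Property} (c). Allot a block $\beta$ to every pair $(t,J)$, where $t$ is one
of the coordinates $\theta_i$ and $J\subset\R$ is an open interval with rational
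endpoints. For $k\in\beta$, let $M_k$ be the set of maps $h:R\lo\R$ that are
negative on $\{\theta_k\leq-1/2\}$ and positive on $\{\theta_k\geq 1/2\}$. It is
open in the Banach space of all maps $R\lo\R$. So $M=\prod_{k\in\beta}M_k$ is a
Polish space, and so is the space of maps $C\lo M$. Let $a\mapsto\Gamma_a$ be a
continuous surjection of $\N^\N$ onto the latter space. Identify the set $\Sigma$
of irrationals in $J$ with $\N^\N\times C$, and define $\gamma:\Sigma\lo M$ by
$\gamma(a,c)=\Gamma_a(c)$. Then every map $C\lo M$ equals $\gamma\circ\tau$ for
some map $\tau:C\lo\Sigma$.

For $k\in\beta$ the function $\chi_k(x)=\gamma(t(x))_k(x)$ is continuous on
$t^{-1}(\Sigma)$. By the definition of $M_k$, each of the sets
$$\{\chi_k<0\}\cup\theta_k^{-1}(-1),\qquad \{\chi_k>0\}\cup\theta_k^{-1}(1)$$
misses the closure of the other in $R$. So they have disjoint open
neighborhoods. The complement $L_k$ of these neighborhoods is a partition
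between $\theta_k^{-1}(-1)$ and $\theta_k^{-1}(1)$, and $\chi_k=0$ on
$L_k\cap t^{-1}(\Sigma)$. Use all the sets $L_k$.

To check (c), let $S\subset X\times C$ be finite dimensional and write
$S=S_1\cup\dots\cup S_n$ with $\dim S_i\leq 0$. Fix $(t,J)$ and distinct
$k_1,\dots,k_n\in\beta$. There is a partition in $R\times C$ between
$\{\theta_{k_i}\leq-1/2\}\times C$ and $\{\theta_{k_i}\geq 1/2\}\times C$ that
misses $S_i$. Hence there is a map $h_i:R\times C\lo\R$ without zeros on $S_i$
such that $h_i(\cdot,c)\in M_{k_i}$ for all $c$. Choose $\tau:C\lo\Sigma$ with
$\gamma(\tau(c))_{k_i}=h_i(\cdot,c)$ for all $i$ and $c$. If $x\in X$ and
$t(x)=\tau(c)$, then $h_i(x,c)=\chi_{k_i}(x)=0$ for all $i$, and so
$(x,c)\notin S$. Thus $\{(x,c)\in S:t(x)<\tau(c)\}$ is clopen in $S$. It
contains the part of $S$ where $t\leq\inf J$ and misses the part where
$t\geq\sup J$. Since $t$ and $J$ are arbitrary and $\dim C=0$, the space $S$ has
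a base of clopen sets. $\black$
\\

\noindent
{\bf Proof of Theorem \ref{example}.} Take the compacta $X_p$ of Proposition
\ref{construction}. They have positive dimension, so by (c) they are
hereditarily infinite dimensional.

Assume first that $\dim P=0$, and argue by induction on $m$. The case $m=1$ is
(c), since $P$ embeds in $C$. Let $m\geq 2$, and let $\pi_i:S\lo X_{p_i}$ be the
projections. For any map $D\lo X_{p_i}$ from a $0$-dimensional compactum, the
pull-back $S_D\subset S\times D$ is finite dimensional and embeds in
$\prod_{j\neq i}X_{p_j}\times P\times D$. By the induction hypothesis,
\begin{equation}
\label{induction}
\dim S_D\leq m-2.
\end{equation}
Put $p=p_1$ and $q=p_2$. By Theorem \ref{classical}(i), it suffices to show that
$H^k(S;\z_U)=0$ for all $k\geq m$ and all open $U\subset S$.

Apply Proposition \ref{transfer} to $X_q$ to get $f:K\lo X_q$. Take a surjection
$D\lo K$ with at most two points in each fiber, where $D$ is a $0$-dimensional
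compactum. Then $S_D\lo S_K$ is a closed surjection with at most two points in
each fiber. So $\dim S_K\leq m-1$, by (\ref{induction}) and Theorem
\ref{classical}(ii). Since $\z[1/q]$ is a direct summand of $f_*\z[1/q]$, we get
from (\ref{vanishing}) that
\begin{equation}
\label{local}
H^k(S;\z[1/q]_U)=0.
\end{equation}

Now we use $X_p$. For a sheaf ${\cal F}$ on $X_p$, abbreviate
$H^j(S;(\pi_1^*{\cal F})_U)$ to $H^j({\cal F})$. Note that
$\cI\otimes\z_{q^\infty}=g_*\z_{q^\infty}$. Applying (\ref{vanishing}) and
(\ref{induction}) to the parts of $C$ and $C^{(2)}$ that lie over $X_p$, we get
\begin{equation}
\label{two}
H^{k-1}(\cI\otimes\z_{q^\infty})=0,\qquad H^{k-1}(\cJ)=0.
\end{equation}
The tensor product of the exact sequences
$$0\lo\z\lo\cI\lo\cL\lo 0,\qquad 0\lo\z\lo\z[1/q]\lo\z_{q^\infty}\lo 0$$
is a $3\times 3$ diagram with exact rows and columns, because $\cL$ is torsion
free. Denote by $\partial$ and $b$ the connecting homomorphisms that come from
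the first and the second sequence. They anticommute.

Let $\alpha\in H^k(\z)$. By (\ref{local}), $\alpha=b\zeta$ with
$\zeta\in H^{k-1}(\z_{q^\infty})$. By (\ref{two}), $\zeta=\partial\eta$ with
$\eta\in H^{k-2}(\cL\otimes\z_{q^\infty})$. Thus $\alpha=-\partial\xi$, where
$\xi=b\eta\in H^{k-1}(\cL)$. By exactness, $\xi$ maps to zero in
$H^{k-1}(\cL\otimes\z[1/q])$. Since $q\neq p$, the morphism $\iota$ factors
through $\cL\otimes\z[1/q]$, so $\iota_*\xi=0$. Also $d_*\xi=0$, by (\ref{two}).
Hence $\bar\mu_*\xi=0$, by (\ref{split}). Finally, $\mu$ maps the sequence
$0\to\z\to\cI\to\cL\to 0$ to the sequence $0\to\z\to{\cal R}\to{\cal T}\to 0$ and
is the identity on $\z$. So $\partial:H^{k-1}(\cL)\lo H^k(\z)$ factors through
$\bar\mu_*$, and $\alpha=0$. This completes the induction.

For general $P$, take a surjection $D\lo P$ from a $0$-dimensional compactum
with at most $\dim P+1$ points in each fiber. The pull-back $S_D$ is a finite
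dimensional subset of $\prod X_{p_i}\times D$, so $\dim S_D\leq m-1$. Now apply
Theorem \ref{classical}(ii) to $S_D\lo S$. $\black$

\section{Proof of Theorem \ref{main}}

Part (ii) follows from Theorem \ref{example}. For part (i) we use local
cohomology \cite{hartshorne}. Let $E$ be a closed subset of a compactum $P$. For
open $O\subset P$ put $H^j_E(O;G)=H^j(O,O\setminus E;G)$, and let $\cH^j_E(G)$ be
the associated sheaf. We say that $E$ has {\em depth} $\geq k$ if $\cH^j_E(G)=0$
for all $j<k$ and all abelian groups $G$. A nowhere dense closed set has depth
$\geq 1$. If $E$ has depth $\geq k$, then the standard spectral sequences give
the following.
\begin{itemize}
\item $H^j_E(O;G)=0$ for $j<k$, and $H^k_E(O;G)$ is the group of sections of
$\cH^k_E(G)$ over $O$.
\item Every closed $F\subset E$ has depth $\geq k$, and $H^k_F(O;G)$ is the
subgroup of the sections supported in $F$.
\end{itemize}

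\begin{proposition}
\label{sum}
A closed set $W$ covered by countably many closed sets $E_i$ of depth $\geq k$
has depth $\geq k$.
\end{proposition}
{\bf Proof.} Suppose that $W$ has depth $\geq j$, where $j<k$, and let $s$ be a
non-zero section of $\cH^j_W(G)$ over $O$. By the Baire theorem we can shrink
$O$ so that the support of $s$ is non-empty and lies in one $E_i$. But then
$s\in H^j_{W\cap E_i}(O;G)=0$. So $W$ has depth $\geq j+1$. $\black$
\\

Let $Y$ be a non-degenerate continuum with a fixed countable dense set. For $y$
in this set and rational $\rho$ with $0<4\rho<\diam Y$, consider the family of
all continua of diameter $\geq\rho$ that lie in the closed $2\rho$-ball about
$y$. We call these countably many families {\em standard}. Each of them is
compact in the Hausdorff metric, and its union contains the $\rho$-ball about
$y$. For a closed set $F\subset P\times Y$ and a standard family $\cK$ put
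$$F_\cK=\{(x,K)\in P\times\cK:\{x\}\times K\subset F\}.$$

\begin{proposition}
\label{descent}
Let $E\subset P$ have depth $\geq k$, and let $F\subset E\times Y$ be closed. If
$F_\cK$ has depth $\geq k+1$ in $P\times\cK$ for every standard family $\cK$,
then $F$ has depth $\geq k+1$ in $P\times Y$. In particular, this is so if $F$
contains no set $\{x\}\times K$ with $K$ a non-degenerate continuum.
\end{proposition}
{\bf Proof.} For a compactum $L$ and an open $O\subset P$ put
$A(O,L)=H^k_{E\times L}(O\times L;G)$. The Leray spectral sequence of the
projection $O\times L\lo O$ shows that $E\times L$ has depth $\geq k$ and that
$$A(O,L)=H^k_E(O;H^0(L;G)).$$
Since $H^{k-1}_E(O;\cdot)$ vanishes for all coefficient groups, a surjection
$L'\lo L$ of compacta induces a monomorphism $A(O,L)\lo A(O,L')$. It is an
isomorphism if the surjection has connected fibers.

Let $\alpha\in H^k_F(O\times V;G)$, where $V\subset Y$ is open, and let
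$y_0\in V$. It suffices to show that $\alpha$ vanishes near $O\times\{y_0\}$.
Choose a standard family $\cK$ whose union $L$ is a neighborhood of $y_0$
contained in $V$. Put $I=\{(y,K):y\in K\in\cK\}$, and let $\alpha_I\in A(O,I)$ be
the pull-back of $\alpha$ under $I\lo L$. The projection $I\lo\cK$ has connected
fibers, so $\alpha_I$ is the pull-back of a class $\beta\in A(O,\cK)$.

Let $(x,K)\in(O\times\cK)\setminus F_\cK$. There are an open neighborhood
$O'\subset O$ of $x$ and a compact neighborhood $V'$ of a point of $K$ such that
$O'\times V'$ misses $F$. Take a compact neighborhood $\cK'$ of $K$ in $\cK$ whose
members all meet $V'$. Then $I'=I\cap(V'\times\cK')$ projects onto $\cK'$, and
$\alpha_I$ vanishes in $A(O',I')$. So $\beta$ vanishes in $A(O',\cK')$.

Thus $\beta$ is supported in $F_\cK$, and therefore $\beta=0$. Hence
$\alpha_I=0$. As $I\lo L$ is onto, $\alpha$ vanishes in $A(O,L)$. $\black$
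\\

For a map $h:P\times Y\lo\R$ and a continuum $K\subset Y$ put
$$Z_K=\{x\in P:h(x,y)=0\mbox{ for all }y\in K\}.$$
We call $h$ {\em good} if
\begin{itemize}
\item for every non-degenerate $K$, the set $Z_K$ has finite open covers with
arbitrarily small sum of diameters;
\item the continua $K$ with $Z_K=\emptyset$ are dense in every standard family.
\end{itemize}

\begin{proposition}
\label{generic}
The good maps form a residual set in the space of all maps $P\times Y\lo\R$.
\end{proposition}
{\bf Proof.} Fix $\delta>0$. Consider the maps $h$ such that, whenever
$\diam K\geq\delta$, the set $Z_K$ has a finite open cover with sum of diameters
$<\delta$. By compactness these maps form an open set. We show that it is dense.

Given $f:P\times Y\lo\R$ and $\epsilon>0$, choose $0<\eta<\delta/2$ such that
$|f(x,y)-f(x,y')|<\epsilon$ whenever $\dist(y,y')\leq 2\eta$. Let
$y_1,\dots,y_n$ be an $\eta/2$-net in $Y$. Cover $P$ by finitely many open sets
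$O_j$ of diameter $<\delta/n$. Take maps $\lambda_j:P\lo[0,1]$, vanishing outside
$O_j$, with $\max_j\lambda_j=1$. Take also surjections $b_j:\R\lo[0,1]$ with
pairwise disjoint supports in $(\eta/2,\eta)$. Put
$$u(x,y)=\max_{i,j}\lambda_j(x)\,b_j(\dist(y,y_i)),\qquad h=f+\epsilon u.$$
Let $\diam K\geq\delta$. Fix $y\in K$ and a point $y_i$ within $\eta/2$ of $y$.
The function $\dist(\cdot,y_i)$ takes on $K$ all values in $[\eta/2,\eta]$. So
for every $x$ there is $y'\in K$ with $u(x,y')=1$ and $\dist(y,y')\leq 2\eta$. If
$x\in Z_K$, then $h(x,y)=h(x,y')$, which forces $u(x,y)>0$. Hence $Z_K$ is
covered by those $O_j$ for which $b_j(\dist(y,y_l))>0$ for some $l$. There are at
most $n$ of them, and density follows.

For a fixed non-degenerate $K$, the condition $Z_K=\emptyset$ is open too. It is
dense: take distinct $y,y'\in K$ with $\dist(y,y')\leq 2\eta$, and add
$\epsilon v$ to $f$, where $v:Y\lo[0,1]$, $v(y)=0$ and $v(y')=1$. Impose this
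condition for a countable dense subset of each standard family, together with
the previous conditions for $\delta=1,1/2,1/3,\dots$ $\black$

\begin{proposition}
\label{step}
Let $P=X_1\times\dots\times X_k$, $k\geq 0$, be a product of non-degenerate
continua with the maximum metric. If $E\subset P$ has depth $\geq k$ and
$h:P\times Y\lo\R$ is good, then $F=(E\times Y)\cap h^{-1}(0)$ has depth
$\geq k+1$.
\end{proposition}
{\bf Proof.} Let $\cK$ be a standard family. For $0\leq j\leq k$, let $F_j$ be the
projection of the compactum $\{(x,K)\in P\times\cK:x\in Z_K\}$ to
$X_1\times\dots\times X_j\times\cK$. The set $F_0$ is nowhere dense in $\cK$, so it
has depth $\geq 1$. Each fiber of $F_j\lo F_{j-1}$ lies in the projection of some
$Z_K$ to $X_j$. That projection has covers with arbitrarily small sum of
diameters, so it contains no non-degenerate continuum. By Proposition
\ref{descent} and induction, $F_j$ has depth $\geq j+1$. Thus $F_\cK\subset F_k$
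has depth $\geq k+1$, and Proposition \ref{descent} applies once more. $\black$
\\

\noindent
{\bf Proof of Theorem \ref{main}(i).} Passing to subcontinua, we may assume that
the product is $Z=X_1\times\dots\times X_m$ with all $X_i$ non-degenerate
continua. For a non-empty $J\subset\{1,\dots,m\}$ put $X_J=\prod_{j\in J}X_j$. By
Proposition \ref{generic}, there is a countable dense set of maps $X_J\lo\R$ that
are good for each decomposition $X_J=X_{J\setminus\{j\}}\times X_j$. Let
$N_J\subset X_J$ be the union of their zero sets. Then $X_J\setminus N_J$ has a
base of clopen sets.

For $0\leq k\leq m$, let $E_k$ be the set of all $z\in Z$ for which there is a
chain $J_1\subset\dots\subset J_k$ with $|J_i|=i$ and $z_{J_i}\in N_{J_i}$ for all
$i$. These sets are $\sigma$-compact, and
$Z=E_0\supset E_1\supset\dots\supset E_m$. We show that the $G_\delta$-set
$S=Z\setminus E_m$ is as required.

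Fix a chain of length $k-1<m$ with largest member $J$ (empty if $k=1$). The
points of $E_{k-1}\setminus E_k$ that admit this chain form an $F_\sigma$-subset
of $E_{k-1}\setminus E_k$. For every $j\notin J$, the projection of this subset
to $X_{J\cup\{j\}}$ misses $N_{J\cup\{j\}}$. The sets $J\cup\{j\}$ cover all
indices, so the subset embeds in a product of spaces of $\dim\leq 0$. By the
countable sum theorem, $\dim(E_{k-1}\setminus E_k)\leq 0$. Thus $S$ is a union of
$m$ sets of $\dim\leq 0$, and $\dim S\leq m-1$.

Now let $G\neq 0$, and choose surjections $t_i:X_i\lo[0,1]$ for $i<m$. Let $A$ be
the closed set of all $z\in Z$ with $t_i(z_i)\notin(1/3,2/3)$ for some $i<m$. Let
$U\subset A$ be the open set of all $z$ with $t_i(z_i)\notin[1/4,3/4]$ for some
$i<m$. Denote by $v_i$ the pull-back under $t_i$ of a generator of
$H^1([0,1],[0,1/3]\cup[2/3,1];\z)$. Since $X_i$ is connected, $v_i$ restricts to
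an element of the torsion free group $H^1(X_i,t_i^{-1}(\{0,1\});\z)$ that is not
divisible by any prime. Take $0\neq a\in G=H^0(X_m;G)$. By the K\"unneth formula,
the class
$$\omega=v_1\times\dots\times v_{m-1}\times a\in H^{m-1}(Z,A;G)$$
stays non-zero on the product of $X_m$ with the pairs $(X_i,t_i^{-1}(\{0,1\}))$.
Hence it is non-zero on $(Z,U)$.

Suppose that $\omega$ vanishes on $(S,S\cap A)$. Subsets of metrizable spaces are
taut \cite{bredon}, so $\omega$ vanishes on $(O,O\cap A)$, and hence on
$(O,O\cap U)$, for some open $O\supset S$. The closed set $W=Z\setminus O$ lies in
$E_m$. Applying Proposition \ref{step} along each chain, we see that $E_m$ is a
countable union of closed sets of depth $\geq m$. By Proposition \ref{sum}, $W$
has depth $\geq m$. Therefore the restrictions $H^j(Z;G)\lo H^j(O;G)$ and
$H^j(U;G)\lo H^j(O\cap U;G)$ are bijective for $j\leq m-2$ and injective for
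$j=m-1$. By the five lemma,
$$H^{m-1}(Z,U;G)\lo H^{m-1}(O,O\cap U;G)$$
is injective, a contradiction. Thus $H^{m-1}(S,S\cap A;G)\neq 0$, and
$m-1\leq\dim_G S\leq\dim S\leq m-1$. $\black$

\begin{thebibliography}{99}

\bibitem{bredon}
Bredon, G. E. Sheaf theory. Second edition. Graduate Texts in Mathematics 170,
Springer, New York, 1997.

\bibitem{cdmv}
Cencelj, M.; Dydak, J.; Mitra, A.; Vavpeti\v{c}, A. Bockstein theorem for
nilpotent groups. arXiv:0809.3957.

\bibitem{dranishnikov-extension}
Dranishnikov, A. N. Extension of mappings into CW-complexes. Mat. Sb. 182
(1991), no. 9, 1300--1310.

\bibitem{dranishnikov-splitting}
Dranishnikov, A. N. On the mapping intersection problem. Pacific J. Math. 173
(1996), no. 2, 403--412.

\bibitem{dydak-walsh}
Dydak, J.; Walsh, J. J. Infinite-dimensional compacta having cohomological
dimension two: an application of the Sullivan conjecture. Topology 32 (1993),
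no. 1, 93--104.

\bibitem{engelking}
Engelking, R. Theory of dimensions, finite and infinite. Heldermann, Lemgo,
1995.

\bibitem{hartshorne}
Hartshorne, R. Local cohomology. A seminar given by A. Grothendieck. Lecture
Notes in Mathematics 41, Springer, Berlin, 1967.

\bibitem{henderson}
Henderson, D. W. An infinite-dimensional compactum with no positive-dimensional
compact subsets---a simpler construction. Amer. J. Math. 89 (1967), 105--121.

\bibitem{levin-inessential}
Levin, M. Inessentiality with respect to subspaces. Fund. Math. 147 (1995),
no. 1, 93--98.

\bibitem{levin-product}
Levin, M. A dimensional property of Cartesian product. Fund. Math. 220 (2013),
281--286. arXiv:1212.2820.

\bibitem{levin-cantor}
Levin, M. Resolving rational cohomological dimension via a Cantor group action.
arXiv:1309.7489.

\bibitem{olszewski}
Olszewski, W. Completion theorem for cohomological dimensions. Proc. Amer.
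Math. Soc. 123 (1995), no. 7, 2261--2264.

\bibitem{rubin}
Rubin, L. R. Hereditarily strongly infinite-dimensional spaces. Michigan Math.
J. 27 (1980), no. 1, 65--73.

\bibitem{walsh}
Walsh, J. J. Infinite-dimensional compacta containing no $n$-dimensional
$(n\geq 1)$ subsets. Topology 18 (1979), no. 1, 91--95.

\end{thebibliography}
\end{document}
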